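\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\otimes}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{Multiplicity spaces over Kac--Moody algebras\\ and their signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the signature of every multiplicity space in a tensor product of generic real Verma modules over an arbitrary symmetrizable Kac--Moody algebra. At each level, we classify the definite spaces for all highest weights outside finitely many slabs of bounded width. We also decide definiteness at large levels and in high tensor powers. The signatures and the definite spaces were previously known for $\mathfrak{sl}_2$.
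\end{abstract}

{\small \underline{Mathematics Subject Classifications}: 17B67, 17B10, 17B55.}

{\small \underline{Key words}: Kac--Moody algebras, Verma modules, Shapovalov form, signature.}

\tableofcontents

\section{Introduction}
A tensor product of generic Verma modules is a direct sum of Verma modules. For real highest weights, each multiplicity space inherits a non-degenerate symmetric form. Signatures of such forms give lower bounds for the number of real solutions of Bethe equations, and definite spaces are unitary modules over quantum Hamiltonian reductions, \cite{MT,KL}. Kishore and Lonergan computed the signatures and listed the definite spaces for $\mathfrak{sl}_2$. They asked the same questions for semisimple Lie algebras and, more generally, for Kac--Moody algebras, \cite[Section 5]{KL}.

In this paper we find the signatures for every symmetrizable Kac--Moody algebra $\g$, every number $n$ of factors, and every level $\bt$. The answer is a single coefficient in a product of $n+1$ explicit series, one for each factor and one for the dual of the summand. We then study definiteness when the weights, the level, or the number of factors is large. For large weights it is governed by a sign rule on positive roots. If $\g$ is finite dimensional and simple, $n\geqslant 3$, and $\bt$ is at least the highest root, the rule amounts to a compact or Hermitian real form together with a partition of a positive system into inversion sets.

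Our classification of definite spaces is not complete. At a given level it omits a set of weights of density zero. For those weights the signature formula still decides each case by a finite computation, but we give no closed list.

The method rests on a recursion for the signature character of one Verma module. For finite dimensional $\g$, this character was found by Wallach in a region containing the antidominant chamber, \cite{W}, and by Yee in general, through wall crossing, \cite{Y}. We obtain it for all symmetrizable $\g$ from the Laplacian of Kostant and Garland--Lepowsky, \cite{Ko,GL}. The idea of cancelling signatures along a complex goes back to Frenkel, Garland, and Zuckerman, \cite{FGZ}. The recursion implies an orthogonality relation between signature characters, which extracts the multiplicity spaces.

Section \ref{secPre} collects the facts on contravariant forms that we need. The results are stated in Section \ref{secMain}. Section \ref{secVerma} treats a single Verma module, and Section \ref{secInv} proves the signature formula. Definite spaces are the subject of Section \ref{secDef}. The Appendix contains examples for $\mathfrak{sl}_3$.

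The following conventions are in force.
\begin{itemize}
\item Vector spaces are real. The signature $\sgn$ of a symmetric form is the number of positive squares minus the number of negative squares. Nothing changes on passing to the Hermitian forms on the complexifications.
\item $Q^+$ is the monoid generated by the simple roots $\al_i$, and $\gm\leqslant\bt$ means $\bt-\gm\in Q^+$. We write $\bt=\sum_i\bt_i\al_i$ and $\hgt\bt=\sum_i\bt_i$.
\item $[F]_\gm$ is the coefficient of $e^{-\gm}$ in a formal series $F$. We write $F\equiv_\bt G$ if $[F]_\gm=[G]_\gm$ for all $\gm\leqslant\bt$.
\end{itemize}

\section{Contravariant forms}
\label{secPre}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a symmetrizable Kac--Moody algebra with the set of positive roots $\Delta^+$. Fix an invariant form with $(\al_i,\al_i)>0$, and $\rho\in\h^*$ with $2(\rho,\al_i)=(\al_i,\al_i)$. Let $x\mapsto x^*$ be the anti-involution that fixes $\h$ and interchanges the Chevalley generators $e_i$ and $f_i$. The form $(x,y^*)$ is positive definite on $\n_-$, \cite[Theorem 11.7]{K}.

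For a sign $\ve=\pm$ put
$$
D_\ve=\prod_{\al\in\Delta^+}(1-\ve e^{-\al})^{\mult\al}=\sum_{\gm\in Q^+}d_\ve(\gm)e^{-\gm}.
$$
For $\la\in\h^*$ and $\gm\in Q^+$ put
$$
c_\la(\gm)=2(\la+\rho,\gm)-(\gm,\gm)=|\la+\rho|^2-|\la+\rho-\gm|^2,
$$
where $|\mu|^2$ stands for $(\mu,\mu)$.

\subsection{Verma modules}
Let $M_\la$ be the Verma module of highest weight $\la$, and let $M_\la[\gm]$ be its subspace of weight $\la-\gm$. The Shapovalov form is the symmetric form on $M_\la$ for which $x^*$ is adjoint to $x$ and the highest vector has square $1$. The signature character is
$$
S_\la=\sum_{\gm\in Q^+}\sgn M_\la[\gm]\,e^{-\gm}.
$$
By the Kac--Kazhdan determinant formula \cite{KK}, the form is non-degenerate on $M_\la[\gm]$ for all $\gm\leqslant\bt$ if and only if
$$
c_\la(m\al)\neq0\quad\mbox{for all }\al\in\Delta^+,\ m\geqslant1\mbox{ with }m\al\leqslant\bt.
$$
We call such weights \emph{$\bt$-regular}. They form an open set on which the coefficients $[S_\la]_\gm$, $\gm\leqslant\bt$, are locally constant. A weight is \emph{generic} if it is $\bt$-regular for all $\bt$.

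\subsection{Multiplicity spaces}
A tuple $(\la_1,\ldots,\la_n)$ is \emph{generic} if $\sum_{j\in J}\la_j-\gm$ is generic for every non-empty $J\subset\{1,\ldots,n\}$ and every $\gm\in Q^+$. This excludes countably many hyperplanes.

Put $\La=\la_1+\ldots+\la_n$ and equip $X=M_{\la_1}\tp\ldots\tp M_{\la_n}$ with the product form. The \emph{multiplicity space of level $\bt$} is the space $E_\bt=E_\bt(\la_1,\ldots,\la_n)$ of vectors of weight $\La-\bt$ in $X$ annihilated by $\n_+$. The next fact is standard.

\begin{propn}
\label{decomp}
For a generic tuple, the form is non-degenerate on each $E_\bt$, and $X$ is isometric to the orthogonal sum $\bigoplus_{\gm\in Q^+}M_{\La-\gm}\tp E_\gm$.
\end{propn}
\begin{proof}
Singular vectors are orthogonal to $\n_-X$. Hence the natural maps $M_{\La-\gm}\tp E_\gm\to X$ preserve the forms, and their images are mutually orthogonal.

We use induction on the height $h$. Suppose that $E_\gm$ is non-degenerate for $\hgt\gm<h$, and that the sum $Y$ of the corresponding images contains all weight spaces of $X$ of level of height less than $h$. Then $Y$ is non-degenerate, so $X=Y\oplus Y^\perp$ as a module. Let $\hgt\bt=h$. Vectors of weight $\La-\bt$ in $Y^\perp$ are singular, because $Y^\perp$ vanishes at smaller heights. Conversely, $E_\bt\subset Y^\perp$. Thus $E_\bt$ is a weight space of $Y^\perp$, which completes the induction step.
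\end{proof}

Taking characters and signature characters, we get
\begin{equation}
\label{expand}
\dim E_\bt=[D_+^{1-n}]_\bt,\qquad
S_{\la_1}\cdots S_{\la_n}=\sum_{\gm\in Q^+}\sgn E_\gm\;e^{-\gm}S_{\La-\gm}.
\end{equation}
In particular, $E_\bt\neq0$ for $n\geqslant2$. Applying the proposition to the first $k<n$ factors, we get an orthogonal decomposition
\begin{equation}
\label{assoc}
E_\bt\simeq\bigoplus_{\gm\leqslant\bt}E_\gm(\la_1,\ldots,\la_k)\tp E_{\bt-\gm}(\la_1+\ldots+\la_k-\gm,\la_{k+1},\ldots,\la_n).
\end{equation}
The second tensor factors are non-zero. Therefore, if $E_\bt$ is definite, so is $E_\gm(\la_1,\ldots,\la_k)$ for all $k<n$ and $\gm\leqslant\bt$.

\section{Signatures and definiteness}
\label{secMain}
Here we state the results. Given a generic tuple and a level $\bt$, introduce one more weight,
$$
\la_0=\bt-\La-2\rho.
$$
It is $\bt$-regular. Indeed, $c_{\la_0}(m\al)=-c_{\La-\bt+m\al}(m\al)$, and the weight $\La-(\bt-m\al)$ is generic for $m\al\leqslant\bt$.

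\begin{thm}
\label{formula}
For every generic tuple and every $\bt\in Q^+$,
\begin{equation}
\label{main}
\sgn E_\bt=\Bigl[\,S_{\la_0}S_{\la_1}\cdots S_{\la_n}\prod_{\al\in\Delta^+}(1-e^{-2\al})^{\mult\al}\Bigr]_\bt.
\end{equation}
For a $\gm$-regular weight $\la$, the coefficient $[S_\la]_\gm$ is given by
\begin{equation}
\label{chains}
[S_\la]_\gm=\sum_{0=\gm^0<\gm^1<\ldots<\gm^k=\gm}(-1)^k\prod_{l=1}^k d_{\ve_l}(\gm^l-\gm^{l-1}),
\end{equation}
where $\ve_l=+$ if $c_\la(\gm^l)\geqslant0$ and $\ve_l=-$ otherwise.
\end{thm}

For a positive root $\al\leqslant\bt$, let $m_\al$ be the largest integer $m$ with $m\al\leqslant\bt$. We call a tuple \emph{$\bt$-remote} if
\begin{equation}
\label{remote}
|(\la_j+\rho,\al)|>\max\Bigl\{\frac{m_\al}{2}\,|(\al,\al)|,\ \frac{1}{n+1}\,\bigl|(\bt+(n-1)\rho,\al)\bigr|\Bigr\}
\end{equation}
for all such $\al$ and all $j=0,\ldots,n$. For fixed $\bt$ and $n$, the other tuples lie in finitely many slabs of bounded width. They occupy a fraction $O(1/R)$ of a ball of radius $R$.

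For a set $I$ of simple roots, put $\deg_I\gm=\sum_{\al_i\in I}\gm_i$ and $\chi_I(\gm)=(-1)^{\deg_I\gm}$.

\begin{thm}
\label{class}
Let $n\geqslant2$, and let the tuple be generic and $\bt$-remote. Then $E_\bt$ is definite if and only if there is a set $I$ of simple roots with the following property: for each positive root $\al\leqslant\bt$, the equality
\begin{equation}
\label{rule}
\sign(\la_j+\rho,\al)=\chi_I(\al)
\end{equation}
fails for exactly one $j\in\{0,\ldots,n\}$. The sign of the form is then $\chi_I(\bt)$. If $n\geqslant3$, any such $I$ satisfies $\deg_I\al\leqslant1$ for all positive roots $\al\leqslant\bt$.
\end{thm}

Suppose that $\g$ is finite dimensional and simple, with highest root $\theta$. The condition $\deg_I\theta\leqslant1$ means that $I$ is empty or consists of one simple root entering $\theta$ with coefficient $1$. These are the cases of the compact and the Hermitian real forms. For such $I$, the set
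$$
\Psi_I=\{\chi_I(\al)\al\mid\al\in\Delta^+\}
$$
is a positive system. Since (\ref{rule}) fails exactly when $(\la_j+\rho,\chi_I(\al)\al)<0$, Theorem \ref{class} takes the following form.

\begin{corollary}
Let $\g$ be finite dimensional and simple, $n\geqslant3$, and $\bt\geqslant\theta$. For a generic $\bt$-remote tuple, $E_\bt$ is definite if and only if, for some $I$ with $\deg_I\theta\leqslant1$, the inversion sets
$$
\{\al\in\Psi_I\mid(\la_j+\rho,\al)<0\},\qquad j=0,\ldots,n,
$$
form a partition of $\Psi_I$, with empty parts allowed.
\end{corollary}

Such partitions also occur in the work of Dimitrov and Roth on cohomological components of tensor products, \cite{DR}. In types $E_8$, $F_4$, and $G_2$, only $I=\varnothing$ is possible.

The two remaining statements make no assumption of remoteness. For $\mathfrak{sl}_2$ with negative highest weights, the spaces of all levels are definite, \cite{KL}. The first statement shows that this phenomenon disappears in higher rank.

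\begin{thm}
\label{level}
Let $n\geqslant5$, and let $\al_i\neq\al_{i'}$ be non-orthogonal simple roots. For every generic tuple there is $N$ such that $E_\bt$ is indefinite whenever $\bt_i,\bt_{i'}\geqslant N$.
\end{thm}

\begin{thm}
\label{power}
Fix $\bt$ and a weight $\la$ such that the tuples $(\la,\ldots,\la)$ of all lengths are generic and $(\la,\al)\neq0$ for all positive roots $\al\leqslant\bt$. Put $I=\{\al_i\mid(\la,\al_i)<0\}$. For all sufficiently large $n$, the space $E_\bt$ in $M_\la^{\tp n}$ is definite if and only if both of the following hold:
\begin{itemize}
\item[(i)] $M_\la[\gm]$ is definite of sign $\chi_I(\gm)$ for all $\gm\leqslant\bt$;
\item[(ii)] $\sign(\la,\al)=\chi_I(\al)$ for all positive roots $\al\leqslant\bt$.
\end{itemize}
\end{thm}

\section{Signature characters of Verma modules}
\label{secVerma}
\subsection{The Laplacian}
Fix $\gm\neq0$ and a $\gm$-regular weight $\la$. Let $C_k$ be the subspace of weight $\la-\gm$ in $\bigwedge^k\n_-\tp M_\la$. The space $C=\bigoplus_kC_k$ is finite dimensional. The positive form on $\n_-$ and the Shapovalov form make it a non-degenerate quadratic space with mutually orthogonal $C_k$. Let $\partial\colon C_k\to C_{k-1}$ be the boundary map for the homology of $\n_-$, and let $\partial^*$ be its adjoint.

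\begin{lemma}
\label{laplace}
On $C$ one has $\partial\partial^*+\partial^*\partial=\frac12c_\la(\gm)$.
\end{lemma}
\begin{proof}
Suppose first that $\la$ is dominant integral and that $M_\la$ is replaced with its irreducible quotient $L_\la$. In this setting the identity is Kostant's formula for the Laplacian, \cite{Ko}, in its Kac--Moody version, \cite{GL}, \cite[Section 3.4]{Ku}.

The kernel of $M_\la\to L_\la$ is generated by the vectors $f_i^{\langle\la,\al_i^\vee\rangle+1}v_\la$, where $v_\la$ is the highest vector, \cite[Corollary 10.4]{K}. If $\langle\la,\al_i^\vee\rangle\geqslant\hgt\gm$ for all $i$, the two modules therefore agree in all weights that contribute to $C$. So the lemma holds on a Zariski dense set of weights.

Under the identification $M_\la\simeq U(\n_-)$, the map $\partial$ does not depend on $\la$, and the form on $C$ is polynomial in $\la$. Hence $\partial^*$ is rational in $\la$ and regular at $\gm$-regular weights. The identity extends to all of them.
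\end{proof}

\subsection{The recursion}
\begin{propn}
\label{support}
Let $\gm\neq0$, and let $\la$ be $\gm$-regular. If $\ve c_\la(\gm)\geqslant0$, then $[D_\ve S_\la]_\gm=0$.
\end{propn}
\begin{proof}
Assume first that $c_\la(\gm)\neq0$, so that $\ve$ is its sign. Put $A_k=\partial C_{k+1}$ and $B_k=\partial^*C_{k-1}$. These subspaces of $C_k$ are orthogonal because $\partial^2=0$, and they span $C_k$ by Lemma \ref{laplace}. Since $C_k$ is non-degenerate, the sum is direct and both summands are non-degenerate.

As $\partial^*B_k=0$, for $b,b'\in B_k$ we have
$$
\langle\partial b,\partial b'\rangle=\langle(\partial^*\partial+\partial\partial^*)b,b'\rangle=\tfrac12c_\la(\gm)\langle b,b'\rangle.
$$
Thus $\partial$ is injective on $B_k$. Its image is $\partial C_k=A_{k-1}$, whence $\sgn A_{k-1}=\ve\sgn B_k$. Using $B_0=0$, we obtain
$$
\sum_{k\geqslant0}(-\ve)^k\sgn C_k=\sum_{k\geqslant1}\bigl((-\ve)^k+\ve(-\ve)^{k-1}\bigr)\sgn B_k=0.
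$$
The form on $\bigwedge\n_-$ is positive definite, so the left-hand side equals $[D_\ve S_\la]_\gm$.

Now let $c_\la(\gm)=0$. The function $\mu\mapsto c_\mu(\gm)$ is affine and non-constant, so it takes both signs at $\gm$-regular weights arbitrarily close to $\la$. The relevant coefficients of $S_\mu$ are locally constant. Hence the claim holds for both values of $\ve$.
\end{proof}

Since $d_\ve(0)=1$, the proposition gives
\begin{equation}
\label{rec}
[S_\la]_\gm=-\sum_{0\leqslant\gm'<\gm}d_\ve(\gm-\gm')\,[S_\la]_{\gm'}\qquad\mbox{if }\ve c_\la(\gm)\geqslant0.
\end{equation}
Together with $[S_\la]_0=1$, this determines the coefficients. Iterating (\ref{rec}) proves (\ref{chains}).

\subsection{Weights far from the root hyperplanes}
\begin{propn}
\label{product}
Suppose that $2|(\la+\rho,\al)|>m_\al|(\al,\al)|$ for all positive roots $\al\leqslant\bt$, and put $\ve_\al=\sign(\la+\rho,\al)$. Then
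$$
S_\la\equiv_\bt\prod_{\al\in\Delta^+,\ \al\leqslant\bt}(1-\ve_\al e^{-\al})^{-\mult\al}.
$$
\end{propn}
\begin{proof}
The weights satisfying the hypothesis with the given signs $\ve_\al$ form an open convex set of $\bt$-regular weights. So $S_\la$ is constant on this set up to level $\bt$. The set is stable under multiplication of $\la+\rho$ by any $t\geqslant1$. After a small perturbation and a large dilation, we may assume that $c_\la(\gm)$ and $(\la+\rho,\gm)$ are non-zero and have the same sign for all $0<\gm\leqslant\bt$.

Let $P$ denote the product on the right-hand side. Up to level $\bt$, the series $D_\ve P$ involves only the $e^{-\al}$ with $\ve_\al=-\ve$, since the other factors cancel. Hence $[D_\ve P]_\gm\neq0$ with $0<\gm\leqslant\bt$ forces $\ve(\la+\rho,\gm)<0$, that is, $\ve c_\la(\gm)<0$. Thus $P$ satisfies the recursion (\ref{rec}), and it has constant term $1$.
\end{proof}

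\section{Orthogonality of signature characters}
\label{secInv}
In this section we invert the expansion (\ref{expand}).

\begin{propn}
\label{orth}
Suppose that $\la$ and $\mu$ are $\gm$-regular and that $\la+\mu=\gm-2\rho$. Then $[D_+D_-S_\la S_\mu]_\gm=\delta_{\gm,0}$.
\end{propn}
\begin{proof}
The case $\gm=0$ is clear, so let $\gm\neq0$. Put $\xi=\la+\rho$, so that $\mu+\rho=\gm-\xi$. For $\gm'+\gm''=\gm$ we have
$$
c_\la(\gm')=|\xi|^2-|\xi-\gm'|^2,\qquad c_\mu(\gm'')=|\xi-\gm|^2-|\xi-\gm'|^2.
$$
Therefore
\begin{equation}
\label{diff}
c_\la(\gm')-c_\mu(\gm'')=c_\la(\gm).
\end{equation}
Choose $\ve$ with $\ve c_\la(\gm)\geqslant0$ and write
$$
[D_+D_-S_\la S_\mu]_\gm=\sum_{\gm'+\gm''=\gm}[D_\ve S_\la]_{\gm'}\,[D_{-\ve}S_\mu]_{\gm''}.
$$
Suppose that a term is non-zero. By Proposition \ref{support}, either $\gm'=0$ or $\ve c_\la(\gm')<0$. Likewise, either $\gm''=0$ or $\ve c_\mu(\gm'')>0$. We have $c_\la(0)=c_\mu(0)=0$, and $\gm'$, $\gm''$ are not both zero. So (\ref{diff}) gives $\ve c_\la(\gm)<0$, contrary to the choice of $\ve$.
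\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
It remains to prove (\ref{main}). Multiply the second identity in (\ref{expand}) by $D_+D_-S_{\la_0}$ and take the coefficient of $e^{-\bt}$:
$$
[D_+D_-S_{\la_0}S_{\la_1}\cdots S_{\la_n}]_\bt=\sum_{\gm\leqslant\bt}\sgn E_\gm\;[D_+D_-S_{\La-\gm}S_{\la_0}]_{\bt-\gm}.
$$
The weights $\La-\gm$ and $\la_0$ are $(\bt-\gm)$-regular, and their sum is $(\bt-\gm)-2\rho$. By Proposition \ref{orth}, only the term with $\gm=\bt$ survives. Finally, $D_+D_-=\prod_\al(1-e^{-2\al})^{\mult\al}$.
\end{proof}

\section{Definite multiplicity spaces}
\label{secDef}
\subsection{Remote weights}
\begin{proof}[Proof of Theorem \ref{class}]
For a positive root $\al\leqslant\bt$, let $p_\al$ and $q_\al$ be the numbers of $j\in\{0,\ldots,n\}$ for which $(\la_j+\rho,\al)$ is positive and negative, respectively. Then $p_\al+q_\al=n+1$. Since
$$
\sum_{j=0}^n(\la_j+\rho)=\bt+(n-1)\rho,
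$$
the second bound in (\ref{remote}) prevents all these numbers from having the same sign. So $p_\al,q_\al\geqslant1$. The first bound lets us substitute Proposition \ref{product} into (\ref{main}):
\begin{equation}
\label{signed}
\sgn E_\bt=\Bigl[\prod_{\al\leqslant\bt}(1-e^{-\al})^{-(p_\al-1)\mult\al}\,(1+e^{-\al})^{-(q_\al-1)\mult\al}\Bigr]_\bt.
\end{equation}

Introduce $(n-1)\mult\al$ commuting variables of degree $\al$. Declare $(p_\al-1)\mult\al$ of them positive and the other $(q_\al-1)\mult\al$ negative. Assign to a monomial the product of the signs of its variables. By (\ref{expand}), the number of monomials of degree $\bt$ is $\dim E_\bt$. By (\ref{signed}), the sum of their signs is $\sgn E_\bt$. Hence $E_\bt$ is definite if and only if all monomials of degree $\bt$ have the same sign.

Suppose this is the case. Every variable of degree $\al\leqslant\bt$ can be completed to degree $\bt$ by one fixed monomial in variables of simple degrees. Therefore all variables of degree $\al$ have a common sign $\eta(\al)$. Replacing such a variable by a monomial of degree $\al$ in variables of simple degrees, we find that $\eta(\al)=\chi_I(\al)$, where $I=\{\al_i\leqslant\bt\mid\eta(\al_i)=-1\}$. Now all variables of degree $\al$ are positive exactly when $q_\al=1$, and all are negative exactly when $p_\al=1$. In both cases (\ref{rule}) fails for exactly one $j$.

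Conversely, if $I$ has the stated property, every variable of degree $\al$ has sign $\chi_I(\al)$. Then every monomial of degree $\bt$ has sign $\chi_I(\bt)$.

Finally, let $n\geqslant3$. Suppose that some positive root $\al\leqslant\bt$ has $\deg_I\al\geqslant2$, and take one of minimal height. As $\n_+$ is generated by the $e_i$, we can write $\al=\al'+\al_i$ with $\al'\in\Delta^+$. By minimality, $\deg_I\al'=\deg_I\al_i=1$ and $\deg_I\al=2$. At most three indices $j$ violate (\ref{rule}) at one of the roots $\al'$, $\al_i$, $\al$, and there are at least four indices. For a remaining index, $\la_j+\rho$ pairs negatively with $\al'$ and $\al_i$ but positively with their sum, which is impossible.
\end{proof}

\subsection{Large levels}
\begin{proof}[Proof of Theorem \ref{level}]
Put $x=e^{-\al_i}$ and $\bar\mu=\langle\mu,\al_i^\vee\rangle$ for a weight $\mu$. Let $s_\mu(x)$ be the part of $S_\mu$ formed by the powers of $x$. We have
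$$
c_\mu(m\al_i)=m(\al_i,\al_i)(\bar\mu+1-m).
$$
Proposition \ref{support} then yields three facts. For generic $\mu$, the series $(1+x)s_\mu$ is a polynomial. If $\bar\mu>m-1$, then $s_\mu\equiv(1-x)^{-1}$ modulo $x^{m+1}$. If $\bar\mu\neq0$, the coefficient of $x$ in $s_\mu$ is $\sign\bar\mu$.

For a generic pair $(\mu,\nu)$, the space $E_{m\al_i}(\mu,\nu)$ is a line. Denote its sign by $\sigma_m(\mu,\nu)$. The corresponding weight $\la_0$ has $\bar\la_0=2m-2-\bar\mu-\bar\nu$. For $m=1$, formula (\ref{main}) gives
\begin{equation}
\label{one}
\sigma_1(\mu,\nu)=\sign\bar\mu+\sign\bar\nu-\sign(\bar\mu+\bar\nu).
\end{equation}
For large $m$ we have $\bar\la_0>m-1$. So $\sigma_m(\mu,\nu)$ is the coefficient of $x^m$ in $(1+x)s_\mu s_\nu=p(x)/(1+x)$, where $p$ is a polynomial. This coefficient is eventually $(-1)^mp(-1)$. Hence $\sigma_m(\mu,\nu)=-\sigma_{m-1}(\mu,\nu)$ for large $m$.

Since $\langle\al_{i'},\al_i^\vee\rangle<0$, we can choose $k\geqslant0$ such that $\mu=\la_1+\la_2-k\al_{i'}$ has $\bar\mu>0$. Then choose $m$ so large that $\sigma_m(\la_3,\la_4)=-\sigma_{m-1}(\la_3,\la_4)$ and that $\nu=\la_3+\la_4-(m-1)\al_i$ has $\bar\mu+\bar\nu<0$. By (\ref{one}), $\sigma_1(\mu,\nu)=1$.

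Put $\gm=k\al_{i'}+m\al_i$. Apply Proposition \ref{decomp} to the pairs $(\la_1,\la_2)$ and $(\la_3,\la_4)$, and then to the products of their summands. We find in $E_\gm(\la_1,\ldots,\la_4)$ the two orthogonal lines
$$
E_{k\al_{i'}}(\la_1,\la_2)\tp E_{m\al_i}(\la_3,\la_4)
$$
and
$$
E_{k\al_{i'}}(\la_1,\la_2)\tp E_{(m-1)\al_i}(\la_3,\la_4)\tp E_{\al_i}(\mu,\nu).
$$
They have opposite signs, so $E_\gm(\la_1,\ldots,\la_4)$ is indefinite. As $n\geqslant5$, decomposition (\ref{assoc}) shows that $E_\bt$ is indefinite for all $\bt\geqslant\gm$. We may take $N=\max(k,m)$.
\end{proof}

\subsection{High tensor powers}
\begin{proof}[Proof of Theorem \ref{power}]
Write $E_\gm^{(n)}$ for the multiplicity spaces of $M_\la^{\tp n}$, and put
$$
P=\prod_{\al\leqslant\bt}\bigl(1-\sign(\la,\al)\,e^{-\al}\bigr)^{-\mult\al},\qquad
P_I=\prod_{\al\leqslant\bt}\bigl(1-\chi_I(\al)\,e^{-\al}\bigr)^{-\mult\al}.
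$$
For $\gm\leqslant\bt$ we have
$$
[P_I]_\gm=\chi_I(\gm)\dim M_\la[\gm],\qquad [P_I^{\,n-1}]_\gm=\chi_I(\gm)\dim E^{(n)}_\gm.
$$
So (i) means $S_\la\equiv_\bt P_I$. By induction on the height of a root, (ii) is equivalent to $P\equiv_\bt P_I$.

For large $n$ and every $\gm\leqslant\bt$, the weight $\gm-n\la-2\rho$ satisfies the hypothesis of Proposition \ref{product}, with the signs $-\sign(\la,\al)$. Then (\ref{main}) becomes
\begin{equation}
\label{pow}
\sgn E^{(n)}_\gm=[S_\la^{\,n}P^{-1}]_\gm.
\end{equation}
If (i) and (ii) hold, this shows that $E_\bt^{(n)}$ is definite.

For the converse, note that $[S_\la]_{\al_i}=\sign(\la,\al_i)$ for $\al_i\leqslant\bt$. Hence the right-hand side of (\ref{pow}) is a polynomial in $n$ with leading term $\chi_I(\gm)\,n^{\hgt\gm}/\prod_i\gm_i!$. It has the sign $\chi_I(\gm)$ for large $n$.

Suppose that $E_\bt^{(n)}$ is definite and $n$ is large. By (\ref{assoc}), the spaces $E_\gm^{(k)}$ are definite for $k=n-1,n-2$ and all $\gm\leqslant\bt$, and their sign is $\chi_I(\gm)$. Thus $S_\la^{\,k}P^{-1}\equiv_\bt P_I^{\,k-1}$ for both values of $k$. Dividing one congruence by the other, we get $S_\la\equiv_\bt P_I$, and then $P\equiv_\bt P_I$.
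\end{proof}

\appendix
\section{Appendix}
Let $\g=\mathfrak{sl}_3$, $\theta=\al_1+\al_2$, $x=e^{-\al_1}$, and $y=e^{-\al_2}$. All tuples below are generic. If $\la+\rho$ is strictly antidominant, then $c_\la(\gm)<0$ for all $\gm\neq0$. Proposition \ref{support} then recovers Wallach's formula $S_\la=D_-^{-1}$.

\subsection{Asymptotics of the signature}
For $\mathfrak{sl}_2$ and fixed weights, the ratio $|\sgn E_\bt|/\dim E_\bt$ tends to $1$ as the level grows, \cite[Section 3.4]{KL}. This fails for $\mathfrak{sl}_3$.

Let $n\geqslant2$, let $\la_1+\rho,\ldots,\la_n+\rho$ be strictly antidominant, and let $\bt=m\theta$. Then $\langle\la_0+\rho,\al^\vee\rangle>m$ for all positive roots $\al$, so $S_{\la_0}\equiv_\bt D_+^{-1}$ by Proposition \ref{product}. Theorem \ref{formula} gives
$$
\sgn E_{m\theta}=[D_-^{1-n}]_{m\theta}=\sum_{k=0}^m(-1)^k\binom{k+n-2}{n-2}\binom{m-k+n-2}{n-2}^2.
$$
The same sum without signs is $\dim E_{m\theta}$, which has order $m^{3n-5}$. The absolute values of the terms form a log-concave sequence. So the alternating sum is bounded by its largest term, which is $O(m^{3n-6})$. The ratio tends to $0$.

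\subsection{Two factors}
The bound $\deg_I\al\leqslant1$ in Theorem \ref{class} can fail for $n=2$. Fix $\bt\geqslant\theta$ and take $\la_1$, $\la_2$ close to $t\al_1$, $t\al_2$ with $t$ large. The signs of $\la_0+\rho$, $\la_1+\rho$, $\la_2+\rho$ on $(\al_1,\al_2,\theta)$ are
$$
(-,-,-),\qquad(+,-,+),\qquad(-,+,+).
$$
The rule (\ref{rule}) is satisfied with $I=\{\al_1,\al_2\}$. Thus $E_\bt$ is definite, while $\deg_I\theta=2$.

The remoteness assumption in Theorem \ref{class} cannot be dropped. Let $\la_1+\rho$ and $\la_2+\rho$ be strictly antidominant, and let $\bt=a\al_1+b\al_2$ with $b\geqslant1$ fixed and $a$ large. Proposition \ref{product} applies to $\la_0$ with the signs $(+,-,+)$. All three weights $\la_j+\rho$ are negative on $\al_2$, so no set $I$ satisfies the rule. Nevertheless,
$$
\sgn E_\bt=\Bigl[\frac{1-y}{(1+x)(1+xy)(1+y)^2}\Bigr]_\bt=(-1)^a\sum_{l=0}^b(-1)^l(2l+1)=(-1)^{a+b}(b+1).
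$$
Since $\dim E_\bt=b+1$, this space is definite.

\end{document}
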